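\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\hmaj}{\widehat h_{\mathrm{maj}}}

\title{A Theory of Optimal PAC Learning\\ for Weakly Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

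\begin{document}
\maketitle

\begin{abstract}
We consider binary classification from one sample of $n$ dependent observations, with the risk measured on an independent test point. For independent data and a class of VC dimension $d$, the optimal realizable error is of order $\{d+\log(1/\delta)\}/n$. Under Dobrushin-type dependence, the best available bound has an extra factor $\log(n/d)$, which uniform convergence cannot remove. We determine the optimal rate for samples in which each observation has total influence at most $\kappa$, after conditioning on any of the others. A majority vote of three empirical risk minimizers, trained on random subsamples, has error $O(\kappa\{d+\log(1/\delta)\}/n)$ with probability $1-\delta$. If the best error in the class is at most $\tau$, a randomly thresholded bagged vote has expected excess risk $O(\sqrt{\tau\kappa d/n}+\kappa d/n)$. Both rates are minimax optimal up to universal constants. The main tool is an inequality that compares the error on a held-out observation with the error on an independent test point. The results apply to negatively dependent sampling designs, to the column form of Dobrushin's condition, and to its row form when the influence matrix is known.
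\end{abstract}

\noindent\textbf{MSC2020.} Primary 68Q32, 62H30; secondary 60G09, 60E15.

\noindent\textbf{Keywords.} Bagging, Dobrushin's condition, exchangeability, sample complexity.

\section{Introduction}

Labelled data are often collected from the members of one social network, the sensors of one spatial array, or the units chosen by one sampling design. Such observations are dependent, and there may be no ordering along which the dependence decays. A basic question is how much accuracy in classification is lost through this dependence.

For independent observations, the attainable accuracy is known up to constants. If a class of VC dimension $d$ contains a perfect classifier, the optimal error at confidence $1-\delta$ is of order
\begin{equation}\label{eq:iid}
\frac{d+\log(1/\delta)}{n}.
\end{equation}
An empirical risk minimizer can be worse by a factor $\log(n/d)$ (Auer and Ortner, 2007). Hanneke (2016), building on Simon (2015), removed this factor by a majority vote. Simpler optimal votes were given by Larsen (2023), Aden-Ali et al.\ (2024) and Rawal and Zhivotovskiy (2026). If the best error in the class is $\tau$, the optimal expected excess risk is of order $\sqrt{\tau d/n}+d/n$ (Mathiasen, Qian and Zhivotovskiy, 2026; Hanneke and Shaeiri, 2026).

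Much of the theory for dependent data extracts nearly independent pieces from the sample, either separated blocks of a time series (Yu, 1994) or independent sets of a dependency graph (Usunier, Amini and Gallinari, 2005). These methods do not apply when every pair of observations interacts weakly. For that situation, Dagan et al.\ (2019) proposed learning under Dobrushin's condition and proved an excess risk bound of order $\sqrt{d/n}$ up to logarithmic factors. Chen, Liang and Wang (2026) recently found the sharp worst-case agnostic rate in this model. In the realizable case, their Corollary~1.4 bounds the error of every consistent classifier by a constant multiple of
\begin{equation}\label{eq:clw}
\frac{d\log\{e(1-\alpha)n/d\}+\log(1/\delta)}{(1-\alpha)n},
\end{equation}
where $\alpha<1$ is the Dobrushin coefficient. To our knowledge, \eqref{eq:clw} is the best existing bound, and it has remained open whether the optimal rate \eqref{eq:iid} survives dependence of this kind.

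The known proofs of \eqref{eq:iid} do not answer this question. They treat data not used for training as a fresh sample from the test distribution. Under dependence, such data can miss a constant fraction of the test distribution, whereas the error to be controlled is of order $1/n$. Section~\ref{sec:difficulty} explains the problem.

We show that the optimal rates do survive. We assume that revealing one observation changes the conditional laws of the observations by at most $\kappa$ in total variation, summed over the sample, whatever has been revealed before. Under this assumption, the realizable rate is \eqref{eq:iid} with $n$ replaced by $n/\kappa$, at every confidence level. The same replacement gives the minimax expected excess risk at every noise level $\tau\le1/4$. As a consequence, we remove the factor $\log\{e(1-\alpha)n/d\}$ from \eqref{eq:clw} when the Dobrushin matrix is known to the learner. We also remove it without this knowledge when the column sums of the matrix are at most $\alpha$, as they are for symmetric matrices.

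The proofs begin by averaging over all orderings of the data, in the manner of Hoeffding (1963). This produces an exchangeable sequence whose predictive distributions move slowly. Our key lemma states that, for such a sequence, the held-out error and the true error of a stable rule are close on the square-root scale. We then show that bagged votes over a VC class have the required stability.

Section~\ref{sec:prelim} describes the model and the classifiers. Section~\ref{sec:theory} states the key lemma and the general bounds. Section~\ref{sec:examples} treats specific dependence structures and compares the results with earlier work, and Section~\ref{sec:conclusion} concludes. The appendices contain the proofs.

\section{Preliminaries}\label{sec:prelim}

We first define the learning problem and two classifiers, and then describe the obstacle created by dependence. Throughout, $C$ and $c$ denote positive universal constants that may differ between occurrences. We write $[n]=\{1,\dots,n\}$ and $\TV(\mu,\nu)=\sup_D|\mu(D)-\nu(D)|$.

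\subsection{Model and bagged classifiers}

Let $\mathcal X$ be a standard Borel space and let $\Zc=\mathcal X\times\{0,1\}$. We observe $Z_i=(X_i,Y_i)\in\Zc$ at the sites $i\in[n]$. The test distribution is the average marginal
\[
P=\frac1n\sum_{i=1}^n\Law(Z_i).
\]
It is the common marginal when there is one, as in Dagan et al.\ (2019). For a classifier $h$ and a class $\Hc$ of classifiers, define
\[
B(h)=\{(x,y):h(x)\ne y\},\qquad L(h)=P(B(h)),\qquad L^*=\inf_{h\in\Hc}L(h).
\]
The problem is \emph{realizable} if $L(h)=0$ for some $h\in\Hc$.

Fix any deterministic empirical risk minimizer over $\Hc$. For $I\subset[n]$, let $h_I\in\Hc$ be its output on $(Z_i)_{i\in I}$, listed in increasing order of the sites. Given an integer $m\le n$, draw a uniformly random set $T\subset[n]$ of size $m$. All auxiliary randomness is independent of the data.

For realizable problems, draw $I_1,I_2,I_3$ independently and uniformly from the $2^m$ subsets of $T$, and set
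\[
\hmaj=\operatorname{majority}(h_{I_1},h_{I_2},h_{I_3}).
\]
For noisy problems, we use the complete bagged vote $v(x)=2^{-m}\sum_{I\subset T}h_I(x)$. For $t>0$, let
\[
\psi_t(v)=\frac{v^2}{v^2+t^2(1-v)^2},\qquad
\nu(dt)=\frac{2\,dt}{\pi(1+t^2)},\qquad
\omega(t)=\max(t,1/t)^{3/4}.
\]
Given $\gamma\in(0,1]$, put $\beta(t)=\min\{1,\gamma\omega(t)\}$ and define
\[
\Psi_\gamma=\int\big[\{1-\beta(t)\}\psi_t+\beta(t)\psi_1\big]\,\nu(dt),
\qquad
\widehat h_\gamma(x)=\one\{\Psi_\gamma(v(x))>U\},
\]
where $U$ is uniform on $[0,1]$. Since $\int\psi_t(v)\,\nu(dt)=v$, the map $\Psi_\gamma$ is close to the identity for small $\gamma$. It differs from the identity by suppressing very small minorities in the vote.

\subsection{Difficulty of learning from dependent data}\label{sec:difficulty}

Suppose that a classifier $\widehat h$ is trained on $m$ randomly chosen observations, and let $M_m$ be the conditional law of one more observation. A leave-one-out argument needs only exchangeability. In a realizable problem it therefore gives, for a suitable $\widehat h$,
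\[
\E\big[M_m(B(\widehat h))\big]\le Cd/m .
\]
For independent and identically distributed data, $M_m=P$ and this is the desired bound.

Under weak dependence, each observation can move the predictive distribution by an amount of order $1/n$. In a repulsive model, for example, each observation may exclude a set of that mass from the rest of the sample. Thus $\TV(M_m,P)$ can be of order $m/n$, and errors on the excluded set never appear in held-out data. Adding the two terms gives $d/m+m/n$, which is at best $\sqrt{d/n}$.

Uniform convergence avoids this loss, but it applies equally to all consistent classifiers and so retains the factor $\log(n/d)$. To attain \eqref{eq:iid}, we must show that the errors of a particular classifier cannot concentrate on the set that its own training data exclude.

\section{A theory of optimal learning under weak dependence}\label{sec:theory}

The general results rest on one condition on the class and one on the sample.

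\begin{assumption}[VC class]\label{ass:vc}
The class $\Hc$ has VC dimension $d$ with $1\le d<\infty$. The prediction of the empirical risk minimizer is a Borel function of the training sample and the test point.
\end{assumption}

\begin{assumption}[Bounded total influence]\label{ass:inf}
There is a number $\kappa\ge1$ such that, for every $J\subset[n]$ and $i\notin J$, almost surely,
\[
1+\sum_{j\notin J\cup\{i\}}\TV\big(\Law(Z_j\mid Z_J,Z_i),\,\Law(Z_j\mid Z_J)\big)\le\kappa .
\]
\end{assumption}

Independent data have $\kappa=1$. Assumption~\ref{ass:inf} is a version, for general state spaces, of the $\ell_\infty$ form of spectral independence (Anari, Liu and Oveis Gharan, 2020; Kaufman, Kyng and Sold\`a, 2022). It permits hard constraints and requires no lower bound on conditional probabilities.

The obstacle of Section~\ref{sec:difficulty} is resolved through the following notion of stability. Let $W_1,\dots,W_{N_0+1}$ be exchangeable random elements of a standard Borel space $\Wc$. Write $W_{1:l}=(W_1,\dots,W_l)$ and
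\[
M_l=\Law(W_{l+1}\mid W_{1:l}),\qquad 0\le l\le N_0 .
\]

\begin{definition}[Stability coefficients]
A \emph{rule} is a family of bounded Borel functions $u(w_{1:l};z)$ on $\Wc^l\times\Wc$, $0\le l\le N_0$, each symmetric in $w_1,\dots,w_l$. Its stability coefficients $\sigma_l(u)\ge0$ are given by
\[
\sigma_l(u)^2=\E\Big[\sup_{z\in\Wc}\big|u(W_{1:l};z)-u(W_{1:l-1};z)\big|^2\Big],\qquad l\ge1 .
\]
\end{definition}

Such suprema are universally measurable, so the expectation is well defined.

\begin{lemma}[Transfer inequality]\label{lem:key}
Suppose that $\TV(M_l,M_{l-1})\le\theta$ almost surely for $1\le l\le N_0$, where $N_0\theta\le1/144$. Let $W'\sim M_0$ be independent of the sequence. Then, for every rule $u$ and every $N\le N_0$,
\[
\Big|\big\{\E\,u(W_{1:N};W')^2\big\}^{1/2}-\big\{\E\,u(W_{1:N};W_{N+1})^2\big\}^{1/2}\Big|
\le\sum_{l=1}^N4^{\,l-N-1}\sigma_l(u).
\]
\end{lemma}

The right-hand side has no additive term of order $N\theta$, although $M_N$ may be that far from $M_0$. If $\sigma_l(u)^2=O(d/l)$, a held-out loss $u^2$ of order $d/N$ implies a true loss of the same order.

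Our first theorem gives the realizable rate.

\begin{theorem}\label{thm:real}
Let Assumptions~\ref{ass:vc} and \ref{ass:inf} hold, and take $m=\lfloor n/(600\kappa)\rfloor$. If the problem is realizable, then for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
L(\hmaj)\le C\kappa\,\frac{d+\log(1/\delta)}{n}.
\]
\end{theorem}

The classifier makes three calls to an arbitrary empirical risk minimizer and does not depend on $\delta$. Its only information about the dependence is the upper bound $\kappa$.

Lemma~\ref{lem:key} compares the two losses with leading constant one. It therefore also gives an oracle inequality whose leading constant is arbitrarily close to one.

\begin{theorem}\label{thm:oracle}
Let Assumptions~\ref{ass:vc} and \ref{ass:inf} hold, and take $m=\lfloor n/(600\kappa)\rfloor$. For every $\gamma\in(0,1]$,
\[
\E\big[L(\widehat h_\gamma)\big]\le(1+C\gamma)L^*+\frac{C\kappa d}{\gamma n}.
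\]
In particular, if $L^*\le\tau$ and $\gamma=\min\{1,\sqrt{\kappa d/(n\tau)}\}$, then
\[
\E\big[L(\widehat h_\gamma)\big]-L^*\le C\bigg(\sqrt{\frac{\tau\kappa d}{n}}+\frac{\kappa d}{n}\bigg).
\]
\end{theorem}

Both bounds are sharp in all their parameters. In the next statement, learners may be randomized and improper, and may depend on the parameters.

\begin{corollary}\label{cor:minimax}
Let $\Hc$ satisfy Assumption~\ref{ass:vc}, and consider all sample laws that satisfy Assumption~\ref{ass:inf} with a given $\kappa$.
\begin{enumerate}
\item[(i)] Let $|\Hc|\ge3$, $0<\varepsilon\le1/8$ and $0<\delta\le1/100$. The sample size needed for error at most $\varepsilon$ with probability $1-\delta$, in every realizable problem, is of order $\kappa\{d+\log(1/\delta)\}/\varepsilon$.
\item[(ii)] Let $d\ge2$, $0\le\tau\le1/4$ and $n\ge\kappa d$. The minimax expected excess risk over the laws with $L^*\le\tau$ is of order $\sqrt{\tau\kappa d/n}+\kappa d/n$.
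\end{enumerate}
The implied constants are universal.
\end{corollary}

\begin{remark}
Lemma~\ref{lem:key} is not restricted to bagging. Consider a symmetric, consistent algorithm for which at most $r$ observations of any sample change the output when deleted. If $u$ is its error indicator, then $\sigma_l(u)^2\le r/l$ and the held-out error is at most $r/(m+1)$. When run on the observations in $T$, the algorithm therefore has expected risk $O(\kappa r/n)$.
\end{remark}

\section{Learning under specific dependence structures}\label{sec:examples}

We verify Assumption~\ref{ass:inf} for two families of samples and then relate the resulting rates to the literature.

\subsection{Convergence rates under Dobrushin's condition}

Let $\pi_j(\cdot\mid z_{-j})$ be a version of the conditional law of $Z_j$ given the other observations, defined at every configuration. A nonnegative matrix $A=(a_{ji})$ with zero diagonal is a \emph{Dobrushin matrix} for the sample if
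\[
\TV\big(\pi_j(\cdot\mid z_{-j}),\pi_j(\cdot\mid z'_{-j})\big)\le a_{ji}
\]
whenever $z$ and $z'$ differ only at site $i$. The \emph{row condition} is $\max_j\sum_ia_{ji}\le\alpha$, and the \emph{column condition} is $\max_i\sum_ja_{ji}\le\alpha$, where $\alpha<1$. Dagan et al.\ (2019) and Chen, Liang and Wang (2026) use the row condition with a common marginal.

\begin{theorem}\label{thm:dob}
Let Assumption~\ref{ass:vc} hold, and suppose that either
\begin{enumerate}
\item[(i)] the column condition holds and the learner knows $\alpha$; or
\item[(ii)] the row condition holds, the marginals are equal, and the learner knows $A$.
\end{enumerate}
Put $n_\alpha=(1-\alpha)n$. In the realizable case, there is a learner that satisfies, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
L(\widehat h)\le C\,\frac{d+\log(1/\delta)}{n_\alpha}.
\]
For every $\tau\ge0$, there is a learner whose expected excess risk is at most $C(\sqrt{\tau d/n_\alpha}+d/n_\alpha)$ whenever $L^*\le\tau$.
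\end{theorem}

In case (ii), the matrix serves only to discard at most half of the sites. Case (i) covers every model that satisfies the row condition with a symmetric Dobrushin matrix. Examples are the high-temperature pairwise Markov random fields of Dagan et al.\ (2019) and the P\'olya urn of Chen, Liang and Wang (2026). Independent samples belong to both cases, so the rates are optimal for each fixed $\alpha$.

\subsection{Convergence rates for negatively dependent designs}

Let $\Sc$ be a random $n$-element subset of a finite population of distinct labelled points. Suppose that, for every set $F$ and distinct points $e,f\notin F$,
\begin{equation}\label{eq:neg}
\Prob(e\in\Sc\mid F\cup\{f\}\subset\Sc)\le\Prob(e\in\Sc\mid F\subset\Sc)
\end{equation}
whenever the left-hand side is defined. Every strongly Rayleigh design of fixed size has this property (Borcea, Br\"and\'en and Liggett, 2009). This includes conditional Poisson sampling, determinantal designs with a projection kernel and uniform spanning trees.

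\begin{theorem}\label{thm:neg}
Let $Z_1,\dots,Z_n$ list $\Sc$ in uniformly random order, so that $P(\{e\})=\Prob(e\in\Sc)/n$. Under \eqref{eq:neg}, Assumption~\ref{ass:inf} holds with $\kappa=2$.
\end{theorem}

For all these designs, Theorems~\ref{thm:real} and \ref{thm:oracle} therefore give the rates of independent sampling.

\subsection{Comparison with other results}

Theorem~\ref{thm:dob} improves \eqref{eq:clw} by a factor $\log(en_\alpha/d)$ in the term that involves $d$. In the noisy case, Chen, Liang and Wang (2026) control risk differences at disagreement level $r$ with the term $\sqrt{rd\log(e/r)/n_\alpha}$, and show that this is sharp for uniform deviations. Theorem~\ref{thm:dob} shows that, in its two cases, this logarithm is not needed for learning. Their results require neither (i) nor (ii), and their agnostic bounds hold with high probability, whereas ours holds in expectation.

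Several ingredients of our proofs have precedents for independent data. The reduction of a three-fold vote to overlaps of error sets, and the study of the moments of these overlaps, follow Aden-Ali et al.\ (2024) and Rawal and Zhivotovskiy (2026). Soloff, Barber and Willett (2024) showed that bagging is stable on average at a fixed test point. Montasser (2026) and Hanneke and Shaeiri (2026) gave leave-one-out analyses of bagged VC classes, and the latter obtained the optimal noisy rate in this way. The case $p=1$, $s=2$ of Lemma~\ref{lem:sens} below is close to their estimates. Its dependence on $p$ is that of the level-one inequality of Talagrand (1996) and Chang (2002). Revealing sites in random order is standard in the study of spectral independence (Chen and Eldan, 2022). The new steps are Lemma~\ref{lem:key} and its use in a recursion for the overlap moments, which needs no independence between the voters' training sets.

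\section{Conclusion}\label{sec:conclusion}

For classification with a VC class, a sample of size $n$ with total influence $\kappa$ is worth order $n/\kappa$ independent observations in the worst case. This holds at every confidence level in realizable problems, and for the expected excess risk in noisy problems. No logarithmic factor is lost.

Three questions are not resolved here. First, if only the row condition holds and the matrix is unknown, the learner cannot identify the sites with large outgoing influence, and our argument does not improve \eqref{eq:clw}. Second, the dependence on $\kappa$ is optimal, but we have not shown that the factor $1/(1-\alpha)$ is optimal for realizable problems under Dobrushin's condition. Third, it would be useful to have a high-probability version of Theorem~\ref{thm:oracle} that does not require an upper bound on $L^*$.

\appendix

\section{Proof of the key lemma (Lemma~\ref{lem:key})}

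We prove a stronger statement that is suited to induction. Let $0\le k\le N\le N_0$. Suppose that $u(w_{1:l};z)$ is defined for $k\le l\le N$ and is symmetric in $w_{k+1},\dots,w_l$, with no condition on its dependence on $w_{1:k}$. Put
\[
F_i=\Big\{\E\int u(W_{1:N};z)^2\,M_i(dz)\Big\}^{1/2},\qquad k\le i\le N.
\]
We claim that
\begin{equation}\label{eq:claim}
\max_iF_i-\min_iF_i\le\frac\lambda4,\qquad\text{where}\quad
\lambda=\sum_{l=k+1}^N4^{\,l-N}\sigma_l(u).
\end{equation}
The lemma follows by taking $k=0$ and comparing $F_0$ with $F_N$. We use induction on $N$, simultaneously for all $k$ and $u$. The claim is trivial when $k=N$, and in particular when $N=0$. Assume that it holds for $N-1$, and fix $i$ with $k<i\le N$.

\medskip
\noindent\textbf{Step 1. (Symmetry of an increment).}
Let $\xi(w;\cdot)$ be the signed measure $M_i-M_{i-1}$ evaluated at $(W_{1:i-1},w)$. Its dependence on the first $i-1$ coordinates is suppressed. Set it to zero on the null set where the assumed total variation bound fails. Its Jordan parts $\xi^+(w;\cdot)$ and $\xi^-(w;\cdot)$ are measurable kernels with the same total mass $\zeta(w)\le\theta$.

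Given $W_{1:i-1}$, the signed measure $M_{i-1}(dw)\,\xi(w;dz)$ is the conditional law of $(W_i,W_{i+1})$ minus $M_{i-1}\otimes M_{i-1}$. By exchangeability, it is almost surely symmetric in $(w,z)$. Hence so are its Jordan parts $M_{i-1}(dw)\,\xi^\pm(w;dz)$. Equating the two marginals of each part gives
\begin{equation}\label{eq:sym}
\int_{w\in\Wc}\xi^\pm(w;dz)\,M_{i-1}(dw)=\zeta(z)\,M_{i-1}(dz).
\end{equation}
The right-hand side is the same for both signs and is at most $\theta M_{i-1}$.

\medskip
\noindent\textbf{Step 2. (The $i$th observation as a test point).}
We have $F_i^2-F_{i-1}^2=G_+^2-G_-^2$, where $G_\pm\ge0$ and
\[
G_\pm^2=\E\int u(W_{1:N};z)^2\,\xi^\pm(W_i;dz)=\E\int u(W_{1:N};z)^2\,\xi^\pm(W_N;dz).
\]
The second equality follows by exchanging $W_i$ and $W_N$, which leaves $u(W_{1:N};z)$ and $W_{1:i-1}$ unchanged. For $i-1\le l\le N-1$, define
\[
u_\pm(w_{1:l};w)=\Big\{\int u(w_{1:l};z)^2\,\xi^\pm(w;dz)\Big\}^{1/2}.
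\]
These functions are symmetric in $w_i,\dots,w_l$. Since $\xi^\pm$ has mass at most $\theta$, Minkowski's inequality gives $\sigma_l(u_\pm)\le\sqrt\theta\,\sigma_l(u)$ for $i\le l\le N-1$. It also gives
\[
\Big|G_\pm-\big\{\E\,u_\pm(W_{1:N-1};W_N)^2\big\}^{1/2}\Big|\le\sqrt\theta\,\sigma_N(u).
\]
The expectation here equals $\E\int u_\pm(W_{1:N-1};w)^2M_{N-1}(dw)$. Apply the induction hypothesis to $u_\pm$, with $(k,N)$ replaced by $(i-1,N-1)$. It shows that the square root of this expectation is within $\sqrt\theta\sum_{l=i}^{N-1}4^{\,l-N}\sigma_l(u)$ of
\[
G=\Big\{\E\int u_\pm(W_{1:N-1};w)^2M_{i-1}(dw)\Big\}^{1/2}
=\Big\{\E\int u(W_{1:N-1};z)^2\zeta(z)M_{i-1}(dz)\Big\}^{1/2}.
\]
The last equality is \eqref{eq:sym}, and it shows that $G$ does not depend on the sign. Consequently,
\[
|G_\pm-G|\le\sqrt\theta\,\lambda,\qquad
G\le\sqrt\theta\,\{F_{i-1}+\sigma_N(u)\}\le\sqrt\theta\,(F_{i-1}+\lambda).
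\]
It follows that
\begin{equation}\label{eq:incr}
|F_i^2-F_{i-1}^2|=|G_+-G_-|\,(G_++G_-)\le4\sqrt\theta\,\lambda\,(G+\sqrt\theta\,\lambda)
\le\theta\,(4\lambda F_{i-1}+8\lambda^2).
\end{equation}

\medskip
\noindent\textbf{Step 3. (Summation).}
Let $F=\max_iF_i$ and $\Omega=F-\min_iF_i$. Summing \eqref{eq:incr} over $i$ and using $N\theta\le1/144$, we obtain
\[
\Omega F\le F^2-\min_iF_i^2\le\frac{4\lambda F+8\lambda^2}{144}.
\]
Suppose that $\Omega>\lambda/4$. Then $\lambda<4\Omega\le4F$, so the right-hand side is strictly less than $(16+128)\Omega F/144=\Omega F$. This contradiction proves \eqref{eq:claim}. \qed

\section{Proof of Theorem~\ref{thm:real}}\label{app:real}

We use Lemma~\ref{lem:key} and the two lemmas stated in Appendix~\ref{app:tech}. Step~1 does not assume realizability and is used again in Appendix~\ref{app:oracle}.

\medskip
\noindent\textbf{Step 1. (Random ordering).}
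Let $\Pi$ be a uniform permutation of $[n]$, independent of the data. Put $W_l=(\Pi(l),Z_{\Pi(l)})\in\Wc=[n]\times\Zc$ and $T=\{\Pi(1),\dots,\Pi(m)\}$. By Lemma~\ref{lem:order}, Lemma~\ref{lem:key} applies with $N_0=2m$ and $\theta=2\kappa/n$, since $N_0\theta\le1/150$. When an element of $\Wc$ serves as a test point, we ignore its site. With this convention, $M_0=P$.

Given $W_{1:l}$, take independent uniform signs $\eta_1,\dots,\eta_l$. Let $B$ be the error set of $h_I$ for $I=\{\Pi(i):\eta_i=1\}$. The error sets of $\Hc$ form a class of VC dimension $d$. For $\bz=(z_1,\dots,z_j)\in\Zc^j$, define
\[
Q_l(\bz)=\Prob_\eta(z_1,\dots,z_j\in B),\qquad
Q^\pm_{l,i}(\bz)=\Prob_\eta(z_1,\dots,z_j\in B\mid\eta_i=\pm1),
\]
with $Q_l=1$ when $j=0$. The function $Q_l$ is symmetric in $W_1,\dots,W_l$, because the minimizer receives its data sorted by site. Moreover,
\begin{equation}\label{eq:Q}
Q_{l-1}=Q^-_{l,l},\qquad Q_l=\tfrac12(Q^+_{l,l}+Q^-_{l,l}),\qquad\text{and so}\qquad Q_{l-1}\le2Q_l .
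\end{equation}

\medskip
\noindent\textbf{Step 2. (Stability).}
Fix an integer $k$ with $1\le k\le m$. For $0\le j\le k$, let
\[
s_j=\frac32+\frac{j}{2k},\qquad \mu_j(l)=\E\int Q_l(\bz)^{s_j}\,P^{\otimes j}(d\bz).
\]
Now fix $j<k$, write $s=s_{j+1}$, and define
\[
u(W_{1:l};z)=\Big\{\int Q_l(\bz,z)^s\,P^{\otimes j}(d\bz)\Big\}^{1/2},
\]
\[
\Gamma_{l,i}=\int\sup_z\big|Q^+_{l,i}(\bz,z)^{s/2}-Q^-_{l,i}(\bz,z)^{s/2}\big|^2\,P^{\otimes j}(d\bz).
\]
For each $\bz$, apply Lemma~\ref{lem:sens} to the event $\{z_1,\dots,z_j\in B\}$, whose probability is $p=Q_l(\bz)$. If $p=0$, the integrand of $\Gamma_{l,i}$ vanishes. Since $p^{1/(2k)}\log(1/p)\le k$, we get
\[
\sum_{i=1}^l\Gamma_{l,i}\le C\int Q_l^s\{d+\log(1/Q_l)\}\,dP^{\otimes j}\le C(d+k)\int Q_l^{s_j}\,dP^{\otimes j}.
\]
By exchangeability, $\E\Gamma_{l,i}$ does not depend on $i$. By \eqref{eq:Q}, $Q_l$ lies between $Q^+_{l,l}$ and $Q^-_{l,l}=Q_{l-1}$. Minkowski's inequality therefore gives
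\begin{equation}\label{eq:sigma}
\sigma_l(u)^2\le\E\Gamma_{l,l}\le\frac{C(d+k)}{l}\,\mu_j(l).
\end{equation}

\medskip
\noindent\textbf{Step 3. (Recursion for the moments).}
Let $m\le N<2m$ and put $V=C(d+k)\mu_j(N+1)/(N+1)$, with $C$ as in \eqref{eq:sigma}. By realizability, almost surely every $h_I$ classifies its own training points correctly. Hence $Q^+_{N+1,N+1}(\bz,W_{N+1})=0$, and
\[
\E\,u(W_{1:N};W_{N+1})^2\le\E\Gamma_{N+1,N+1}\le V .
\]
For $l=N+1-r$ with $1\le r\le N$, we have $\mu_j(l)\le4^r\mu_j(N+1)$ by \eqref{eq:Q}, because $s_j\le2$. Also $(N+1)/l\le r+1$. Thus $\sigma_l(u)^2\le4^r(r+1)V$, and
\[
\sum_{l=1}^N4^{\,l-N-1}\sigma_l(u)\le\sqrt V\sum_{r\ge1}2^{-r}\sqrt{r+1}\le2\sqrt V .
\]
Since $\E\,u(W_{1:N};W')^2=\mu_{j+1}(N)$, Lemma~\ref{lem:key} yields
\[
\mu_{j+1}(N)\le9V\le\frac{9C(d+k)}{m+1}\,\mu_j(N+1).
\]
Apply this inequality $k$ times, with $N=m,\dots,m+k-1$. Since $\mu_0=1$,
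\begin{equation}\label{eq:moment}
\mu_k(m)^{1/k}\le\frac{9C(d+k)}{m+1}.
\end{equation}

\medskip
\noindent\textbf{Step 4. (Conclusion).}
Because $s_k=2$ and $I_1,I_2$ are independent given $T$, Fubini's theorem gives
\[
\mu_k(m)=\E\big[P\big(B(h_{I_1})\cap B(h_{I_2})\big)^k\big].
\]
The majority errs only where one of the three pairs of voters errs. By \eqref{eq:moment} and $m+1>n/(600\kappa)$,
\[
\big\{\E\,L(\hmaj)^k\big\}^{1/k}\le C\kappa(d+k)/n .
\]
For integers $k>m$, this bound holds trivially once $C\ge600$. Markov's inequality with $k=\lceil\log(1/\delta)\rceil$ finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:oracle}}\label{app:oracle}

We keep the notation of Step~1 of Appendix~\ref{app:real}. The vote based on $W_{1:l}$ is $v_l(x)=Q_l((x,0))$, and $1-v_l(x)=Q_l((x,1))$. In particular, $v=v_m$. Put $v_l^+(x)=Q^+_{l,l}((x,0))$.

\medskip
\noindent\textbf{Step 1. (Stability of $\psi_t$).}
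Write $\psi_t=\sin^2\varphi_t$, where $\varphi_t(v)=\arctan[v/\{t(1-v)\}]\in[0,\pi/2]$. For $t\le1$, we have $v+t(1-v)\ge\max(v,t)$, and therefore
\[
\varphi_t'(v)=\frac{t}{v^2+t^2(1-v)^2}\le\frac{2t}{\max(v,t)^2}\le2t^{-3/4}v^{-1/4}.
\]
Hence $|\varphi_t(v)-\varphi_t(v')|\le3\omega(t)|v^{3/4}-v'^{3/4}|$. For $t>1$, the identity $\varphi_t(v)=\pi/2-\varphi_{1/t}(1-v)$ gives the same bound with $1-v$ and $1-v'$ on the right. Lemma~\ref{lem:sens} with $p=1$ and $s=3/2$, together with exchangeability, now shows that
\begin{equation}\label{eq:angle}
\E\Big[\sup_x\big|\varphi_t(v_l^+(x))-\varphi_t(v_{l-1}(x))\big|^2\Big]\le C\omega(t)^2\,\frac dl .
\end{equation}
Consider the rule $u_t(W_{1:l};(x,y))=|\psi_t(v_l(x))-y|^{1/2}$. It equals $\sin\varphi_t(v_l(x))$ if $y=0$ and $\cos\varphi_t(v_l(x))$ if $y=1$. Since $\varphi_t$ is monotone and $v_l$ lies between $v_{l-1}$ and $v_l^+$, the right-hand side of \eqref{eq:angle} bounds $\sigma_l(u_t)^2$.

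\medskip
\noindent\textbf{Step 2. (True loss and training loss).}
Let $(X,Y)$ be the observation in $W_{m+1}$, and define
\[
R_t=\E\int|\psi_t(v_m(x))-y|\,P(dx,dy),\qquad
\widehat R_t=\E\big|\psi_t(v^+_{m+1}(X))-Y\big|.
\]
Apply Lemma~\ref{lem:key} to $u_t$ with $N=m$, using $(m+1)/l\le m+2-l$ for $1\le l\le m$. Then replace $v_m$ by $v_{m+1}^+$ in the held-out loss, using \eqref{eq:angle} with $l=m+1$. This gives
\begin{equation}\label{eq:Rt}
\sqrt{R_t}\le\sqrt{\widehat R_t}+\omega(t)\sqrt\Delta,\qquad
\Delta=\frac{Cd}{m+1}\le\frac{600\,C\kappa d}{n}.
\end{equation}

For any fixed $h\in\Hc$, the minimizer $h_I$ makes no more errors on its training set than $h$ does. By exchangeability,
\begin{align*}
\E\big|v^+_{m+1}(X)-Y\big|
&=\frac{2}{m+1}\,\E\sum_{i=1}^{m+1}\one\{\eta_i=1,\ W_i\in B\}\\
&\le\frac{2}{m+1}\,\E\sum_{i=1}^{m+1}\one\{\eta_i=1,\ W_i\in B(h)\}=L(h).
\end{align*}
With $\rho=v/(1-v)$, we also have
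\[
\int\psi_t(v)\,\nu(dt)=\frac2\pi\int_0^\infty\frac{\rho^2\,dt}{(\rho^2+t^2)(1+t^2)}=\frac{\rho}{1+\rho}=v .
\]
For fixed $y\in\{0,1\}$, the map $v\mapsto|v-y|$ is affine on $[0,1]$, and $|\psi_1(v)-y|\le2|v-y|$. Taking the infimum over $h$ and using \eqref{eq:Rt} at $t=1$, we conclude that
\begin{equation}\label{eq:train}
\int\widehat R_t\,\nu(dt)\le L^*,\qquad \widehat R_1\le2L^*,\qquad R_1\le4L^*+2\Delta .
\end{equation}

\medskip
\noindent\textbf{Step 3. (Aggregation).}
For $0<\beta<1$, we have $(1-\beta)(a+b)^2\le a^2+b^2/\beta$. If $\beta(t)<1$, then $\beta(t)=\gamma\omega(t)$, and \eqref{eq:Rt} implies
\[
\{1-\beta(t)\}R_t\le\widehat R_t+\omega(t)\Delta/\gamma .
\]
This is trivially true when $\beta(t)=1$. Averaging over $U$ and using \eqref{eq:train},
\[
\E\big[L(\widehat h_\gamma)\big]=\int\big[\{1-\beta(t)\}R_t+\beta(t)R_1\big]\nu(dt)
\le L^*+\Big\{\frac\Delta\gamma+\gamma(4L^*+2\Delta)\Big\}\int\omega\,d\nu .
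\]
The last integral is finite. This proves the first assertion, and the second follows by substituting the stated value of $\gamma$. \qed

\section{Proof of Corollary~\ref{cor:minimax}}

The upper bounds are Theorems~\ref{thm:real} and \ref{thm:oracle}. For the lower bounds, let $b=\lfloor\kappa\rfloor$ and partition $[n]$ into $N=\lceil n/b\rceil$ blocks of size at most $b$. Draw one observation from $P$ for each block, independently, and copy it to every site of the block. Assumption~\ref{ass:inf} holds, because an observation influences only its own block. A learner for this sample is a learner for $N$ independent observations. Moreover, $N\le2n/b\le4n/\kappa$ whenever $N\ge2$.

Under the conditions of (i), learning from independent observations requires
\[
N\ge\max\Big\{\frac{d-1}{32\varepsilon},\ \frac{1-\varepsilon}{\varepsilon}\log\frac1\delta\Big\}
\]
(Blumer et al., 1989; Ehrenfeucht et al., 1989). The right-hand side exceeds $2$ and is at least $c\{d+\log(1/\delta)\}/\varepsilon$. This proves (i).

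Under the conditions of (ii), we have $N\ge d\ge2$. By Theorems~14.1 and 14.5 of Devroye, Gy\"orfi and Lugosi (1996), the minimax expected excess risk from $N$ independent observations is at least $cd/N$ over laws with $L^*=0$. It is at least $c\sqrt{\tau d/N}$ over laws with $L^*=\tau$, provided that $N\tau\ge9(d-1)/2$. If this last condition fails, then $\sqrt{\tau d/N}\le Cd/N$. This proves (ii). \qed

\section{Proofs of Theorems~\ref{thm:dob} and \ref{thm:neg}}

\begin{proof}[Proof of Theorem~\ref{thm:dob}]
Let $D=\sum_{r\ge0}A^r$, which converges under either condition. We first show that, for distinct $i,j\notin J$, almost surely,
\begin{equation}\label{eq:comparison}
\TV\big(\Law(Z_j\mid Z_J,Z_i),\Law(Z_j\mid Z_J)\big)\le D_{ji}.
\end{equation}
This is Dobrushin's comparison estimate (Dobrushin, 1970; F\"ollmer, 1982). We include the standard argument, since we need it under both conditions.

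Let $\Lambda=[n]\setminus(J\cup\{i\})$. For almost every value of $(Z_J,Z_i)$, the conditional law of $Z_\Lambda$ is invariant under the operator that resamples a uniform site $l\in\Lambda$ from $\pi_l$. Take two such values that differ only at $i$, with conditional laws $\mu,\mu'$ and operators $K,K'$. For a bounded measurable $f$, let $o(f)$ be the row vector of its oscillations in the individual coordinates. Let $A_\Lambda$ be the restriction of $A$ to $\Lambda$, and put
\[
H=\mathrm{Id}-(\mathrm{Id}-A_\Lambda)/|\Lambda|,\qquad a=(a_{li})_{l\in\Lambda}.
\]
The definition of $A$ gives $o(Kf)\le o(f)H$ and $\|Kf-K'f\|_\infty\le o(f)a/|\Lambda|$. By invariance,
\[
(\mu-\mu')f=(\mu-\mu')Kf+\mu'(K-K')f .
\]
Iterating this identity and using $H^r\to0$, we obtain $|(\mu-\mu')f|\le o(f)(\mathrm{Id}-A_\Lambda)^{-1}a$. If $f$ is an indicator that depends only on site $j$, the bound is at most $(DA)_{ji}=D_{ji}$. Averaging over the second value of $Z_i$, given $Z_J$, proves \eqref{eq:comparison}.

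In case (i), the column sums of $D$ are at most $1/(1-\alpha)$. Since $D_{ii}\ge1$, Assumption~\ref{ass:inf} holds with $\kappa=1/(1-\alpha)$.

In case (ii), the entries of $D$ sum to at most $n/(1-\alpha)$. Hence at least $n/2$ of its columns have sum at most $2/(1-\alpha)$. Keep only the corresponding sites. By \eqref{eq:comparison}, this subsample satisfies Assumption~\ref{ass:inf} with $\kappa=2/(1-\alpha)$, and its average marginal is still $P$.

In both cases the assertions now follow from Theorems~\ref{thm:real} and \ref{thm:oracle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $|J|=k\le n-2$, and let $F$ be the set of points listed in $Z_J$. Given $Z_J$, the law of $\Sc$ is its original law conditioned on $F\subset\Sc$. Thus, for $j\notin J$ and $e\notin F$,
\[
\Prob(Z_j=e\mid Z_J)=\frac{\Prob(e\in\Sc\mid F\subset\Sc)}{n-k}.
\]
By \eqref{eq:neg}, for distinct $i,j\notin J$,
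\[
\Law(Z_j\mid Z_J)\ge\frac{n-k-1}{n-k}\,\Law(Z_j\mid Z_J,Z_i).
\]
The two laws are therefore within $1/(n-k)$ in total variation. Summing over the $n-k-1$ values of $j$ gives at most one.
\end{proof}

\section{Technical lemmas for Theorems~\ref{thm:real} and \ref{thm:oracle}}\label{app:tech}

The first lemma converts Assumption~\ref{ass:inf} into the hypothesis of Lemma~\ref{lem:key}. The second holds for every fixed data set and provides the stability of bagged votes.

\begin{lemma}\label{lem:order}
Let $W_l=(\Pi(l),Z_{\Pi(l)})$, where $\Pi$ is a uniform permutation independent of the data. Then $W_1,\dots,W_n$ are exchangeable. Under Assumption~\ref{ass:inf}, almost surely,
\[
\TV(M_l,M_{l-1})\le\frac{\kappa}{n-l+1},\qquad1\le l<n .
\]
\end{lemma}

\begin{lemma}\label{lem:sens}
Let $\Bc$ be a class of sets with VC dimension at most $d$, where $d\ge1$. Let $\eta$ be uniform on $\{-1,1\}^l$, and let $B=B(\eta)$ be any function of $\eta$ with values in $\Bc$. Let $E$ be an event determined by $\eta$ with probability $p>0$, and put
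\[
Q_i^\pm(z)=\Prob(E\cap\{z\in B\}\mid\eta_i=\pm1).
\]
Then, for every $s\in[3/2,2]$,
\[
\sum_{i=1}^l\sup_z\big|Q_i^+(z)^{s/2}-Q_i^-(z)^{s/2}\big|^2\le Cp^s\{d+\log(1/p)\}.
\]
\end{lemma}

\section{Proofs of technical lemmas}

\subsection{Proof of Lemma~\ref{lem:order}}

Exchangeability follows from the uniformity of $\Pi$. Condition on $\Pi(1),\dots,\Pi(l)$, and write $J=\{\Pi(1),\dots,\Pi(l-1)\}$ and $i=\Pi(l)$. Then
\[
M_l=\frac1{n-l}\sum_{j\notin J\cup\{i\}}\delta_j\otimes\Law(Z_j\mid Z_J,Z_i).
\]
Let $M'$ be the same average with $\Law(Z_j\mid Z_J)$ in place of $\Law(Z_j\mid Z_J,Z_i)$. Assumption~\ref{ass:inf} gives $\TV(M_l,M')\le(\kappa-1)/(n-l)$. Also,
\[
M_{l-1}=\frac{n-l}{n-l+1}\,M'+\frac1{n-l+1}\,\delta_i\otimes\Law(Z_i\mid Z_J).
\]
The result follows from the convexity of total variation. \qed

\subsection{Proof of Lemma~\ref{lem:sens}}

Each supremum is over finitely many values, so we may choose a point $z_i$ that attains the $i$th one. Put $d_p=d+\log(1/p)$ and
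\[
r_i=\Prob(z_i\in B\mid E),\qquad c_i=\E[\eta_i\one\{z_i\in B\}\mid E].
\]
Then $|c_i|\le r_i\le1$ and $Q_i^\pm(z_i)=p(r_i\pm c_i)$. Indices with $r_i=0$ contribute nothing and are discarded. For $0\le b\le a$ with $a>0$, we have $a^{s/2}-b^{s/2}\le a^{s/2-1}(a-b)$. The $i$th term of the sum is therefore at most
\[
4p^sc_i^2r_i^{s-2}\le4p^sc_i^2r_i^{-1/2}.
\]
It suffices to prove that
\begin{equation}\label{eq:local}
\sum_{i:\,r_i\le t}c_i^2\le Cd_p\,t^{2/3},\qquad0<t\le1 .
\end{equation}
Indeed, grouping the indices according to $2^{-k-1}<r_i\le2^{-k}$ then gives
\[
\sum_ic_i^2r_i^{-1/2}\le Cd_p\sum_{k\ge0}2^{(k+1)/2}\,2^{-2k/3}\le Cd_p .
\]

To prove \eqref{eq:local}, let $J=\{i:r_i\le t\}$ and $\Sigma=(\sum_{i\in J}c_i^2)^{1/2}$. We may assume that $\Sigma>0$. Put $g_i=c_i/\Sigma$, and for a set $S$ define
\[
X_S=\sum_{i\in J}g_i\eta_i\one\{z_i\in S\},\qquad
\rho(S)=\sum_{i\in J}g_i^2\one\{z_i\in S\}.
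\]
Then $\rho$ is a probability measure, and
\begin{equation}\label{eq:means}
\E[X_B\mid E]=\Sigma,\qquad \E[\rho(B)\mid E]=\sum_{i\in J}g_i^2r_i\le t .
\end{equation}
Under the uniform law of $\eta$, the process $X_S$ has sub-Gaussian increments for the pseudometric $\rho(S\triangle S')^{1/2}$. In this pseudometric, the class $\Bc\cup\{\emptyset\}$ has $\epsilon$-covering number at most $(2/\epsilon)^{Cd}$ for $0<\epsilon\le1$ (Vershynin, 2018, Theorem~8.3.18). Let
\[
T_k=\max\{|X_S|:S\in\Bc\cup\{\emptyset\},\ \rho(S)\le2^{-k}\},\qquad k\ge0 .
\]
The tail form of Dudley's inequality (Vershynin, 2018, Theorem~8.1.6) bounds the oscillation of such a process, with probability at least $1-2e^{-x^2}$, by a constant times the sum of its entropy integral and $x$ times the diameter. Hence
\[
\Prob\Big(T_k>C2^{-k/2}\big\{\sqrt{d(k+1)}+x\big\}\Big)\le2e^{-x^2},\qquad x\ge0 .
\]
Conditionally on $E$, this probability is at most $\min(1,2e^{-x^2}/p)$. Integrating the tail gives
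\[
\E[T_k^2\mid E]\le C2^{-k}(k+1)\,d_p .
\]
Set $T_*=\sum_{k\ge0}2^{(k+1)/3}T_k$. By Minkowski's inequality, $\E[T_*^2\mid E]\le Cd_p$. If $2^{-k-1}<\rho(B)\le2^{-k}$, then $|X_B|\le T_k\le T_*\rho(B)^{1/3}$. If $\rho(B)=0$, then $X_B=0$. By \eqref{eq:means} and the inequalities of Cauchy--Schwarz and Jensen,
\[
\Sigma\le\E[T_*^2\mid E]^{1/2}\,\E[\rho(B)^{2/3}\mid E]^{1/2}\le C\sqrt{d_p}\;t^{1/3}.
\]
Squaring gives \eqref{eq:local}. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Aden-Ali, I., H{\o}gsgaard, M.~M., Larsen, K.~G. and Zhivotovskiy, N. (2024). Majority-of-three: The simplest optimal learner? \emph{Conference on Learning Theory}.

Anari, N., Liu, K. and Oveis Gharan, S. (2020). Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{IEEE Symposium on Foundations of Computer Science}.

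Auer, P. and Ortner, R. (2007). A new PAC bound for intersection-closed concept classes. \emph{Mach. Learn.} \textbf{66} 151--163.

Blumer, A., Ehrenfeucht, A., Haussler, D. and Warmuth, M.~K. (1989). Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM} \textbf{36} 929--965.

Borcea, J., Br\"and\'en, P. and Liggett, T.~M. (2009). Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} \textbf{22} 521--567.

Chang, M.-C. (2002). A polynomial bound in Freiman's theorem. \emph{Duke Math. J.} \textbf{113} 399--419.

Chen, Y. and Eldan, R. (2022). Localization schemes: A framework for proving mixing bounds for Markov chains. \emph{IEEE Symposium on Foundations of Computer Science}.

Chen, Z., Liang, Y. and Wang, X. (2026). Uniform convergence and optimal agnostic learning under Dobrushin dependence. arXiv:2612.24970.

Dagan, Y., Daskalakis, C., Dikkala, N. and Jayanti, S. (2019). Learning from weakly dependent data under Dobrushin's condition. \emph{Conference on Learning Theory}. arXiv:1906.09247.

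Devroye, L., Gy\"orfi, L. and Lugosi, G. (1996). \emph{A Probabilistic Theory of Pattern Recognition}. Springer.

Dobrushin, R.~L. (1970). Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.} \textbf{15} 458--486.

Ehrenfeucht, A., Haussler, D., Kearns, M. and Valiant, L. (1989). A general lower bound on the number of examples needed for learning. \emph{Inform. and Comput.} \textbf{82} 247--261.

F\"ollmer, H. (1982). A covariance estimate for Gibbs measures. \emph{J. Funct. Anal.} \textbf{46} 387--395.

Hanneke, S. (2016). The optimal sample complexity of PAC learning. \emph{J. Mach. Learn. Res.} \textbf{17}(38) 1--15.

Hanneke, S. and Shaeiri, A. (2026). Adversarially robust PAC learning with optimal VC rates. arXiv:2609.24260.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

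Kaufman, T., Kyng, R. and Sold\`a, F. (2022). Scalar and matrix Chernoff bounds from $\ell_\infty$-independence. \emph{ACM--SIAM Symposium on Discrete Algorithms}. arXiv:2111.02177.

Larsen, K.~G. (2023). Bagging is an optimal PAC learner. \emph{Conference on Learning Theory}.

Mathiasen, M.~E., Qian, J. and Zhivotovskiy, N. (2026). An optimal agnostic PAC algorithm. arXiv:2608.06363.

Montasser, O. (2026). Bagging robustly learns VC classes with linear sample complexity. arXiv:2608.13514.

Rawal, D. and Zhivotovskiy, N. (2026). Majority-of-three is optimal. arXiv:2606.13614.

Simon, H.~U. (2015). An almost optimal PAC algorithm. \emph{Conference on Learning Theory}.

Soloff, J.~A., Barber, R.~F. and Willett, R. (2024). Bagging provides assumption-free stability. \emph{J. Mach. Learn. Res.} \textbf{25}.

Talagrand, M. (1996). How much are increasing sets positively correlated? \emph{Combinatorica} \textbf{16} 243--258.

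Usunier, N., Amini, M.-R. and Gallinari, P. (2005). Generalization error bounds for classifiers trained with interdependent data. \emph{Advances in Neural Information Processing Systems} \textbf{18}.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} \textbf{22} 94--116.

\endgroup

\end{document}
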